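\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathrm{e}}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title{\bf\large Attainable profiles of the basic reproduction number for compartmental epidemic models in heterogeneous environments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The possible ways in which the basic reproduction number $R_0$ of a compartmental reaction-diffusion epidemic model depends on the diffusion rates $d_1,\dots,d_m$ of its infected compartments are determined. It is shown that, in the absence of relapse, $\log(d_1\cdots d_mR_0)$ is convex and nonincreasing in $(1/d_1,\dots,1/d_m)$. Conversely, for $m\ge2$ and on any smooth bounded domain, every function with this property is a locally uniform limit of basic reproduction numbers. More generally, for each strongly connected network of $m\ge2$ compartments in space dimension at least two, the limits are exactly the continuous upper envelopes of an explicit family of profiles built from circulations on the network. The results are applied to vector-host and staged progression models.

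\medskip
\noindent{\bf Keywords}: Basic reproduction number; reaction-diffusion; heterogeneous environment; log-convexity; inverse problem.
\end{abstract}

\section{Introduction}

Whether an infectious disease can invade a population is decided by its basic reproduction number $R_0$. The disease-free state is stable when $R_0<1$ and unstable when $R_0>1$. For compartmental models without spatial structure, $R_0$ is the spectral radius of a next generation matrix \cite{DHM,DW}, and the same construction is available in infinite dimensions \cite{Thieme,WZ}.

In a heterogeneous habitat, $R_0$ also depends on how fast individuals move. For the SIS reaction-diffusion model with transmission rate $\beta(x)$ and recovery rate $\gamma(x)$, Allen, Bolker, Lou and Nevai \cite{Allen} obtained
\begin{equation}\label{ray}
R_0=\sup_{0\ne\phi\in H^1(\Om)}\frac{\int_\Om\beta\phi^2dx}{\int_\Om(d_I|\nabla\phi|^2+\gamma\phi^2)dx}.
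\end{equation}
Thus $R_0$ decreases with the diffusion rate $d_I$, from $\max(\beta/\gamma)$ to $\int_\Om\beta/\int_\Om\gamma$. Chen and Shi \cite{CS}, following Magal, Webb and Wu \cite{MWW2}, extended the two limits to the general compartmental model
\begin{equation}\label{main}
\begin{cases}
\partial_tu_i=d_i\Delta u_i+\mathcal F_i(x,u)-\mathcal V_i(x,u),&x\in\Om,\ t>0,\ 1\le i\le n,\\
\partial_\nu u_i=0,&x\in\partial\Om,\ t>0,\ 1\le i\le n,
\end{cases}
\end{equation}
of Wang and Zhao \cite{WZ}. Here $\Om\subset\mathbb R^N$ is a smooth bounded domain, the first $m$ compartments are the infected ones, $\mathcal F_i$ describes new infections and $\mathcal V_i$ all other transfers. Under suitable hypotheses, $R_0$ tends to the largest local reproduction number for small diffusion, and to the reproduction number of the averaged system for large diffusion.

In this paper we determine what can happen between these two limits. Our first result is that, if an individual never returns to an infected stage without a new infection, then in every environment
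\begin{equation}\label{law}
\log(d_1\cdots d_mR_0)\ \text{ is convex and nonincreasing in }\ (1/d_1,\dots,1/d_m).
\end{equation}
Our second result is that \emph{for $m\ge2$ there is no other constraint}. On any domain, every positive function satisfying \eqref{law} is a locally uniform limit of basic reproduction numbers of staged progression models (Theorem \ref{convex} and Proposition \ref{stage}).

The main theorem, Theorem \ref{char}, gives such a necessary and sufficient condition for each individual strongly connected network of compartments when $N\ge2$. When there is no relapse and all diffusion rates are multiplied by a common factor, the answer depends on the network through a single number, the largest number of infected stages per generation (Theorem \ref{common}). In these theorems the diffusion rates of uninfected compartments are fixed. For a vector-host model of dengue we obtain the characterization in all four diffusion rates (Proposition \ref{dengue}).

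Earlier work on the dependence of $R_0$ on diffusion concerns mainly limits and monotonicity. Limits were obtained in \cite{Allen,CS,MWW2,ZWW}, for principal eigenvalues in \cite{LL}, and for time-periodic systems in \cite{ZZ}. With one infected class, monotonicity is an instance of the reduction principle \cite{Alt}; see \cite{CSSW,GD} for patch models. With several classes, Song, Lou and Xiao \cite{SLX} showed for an SEIRS model that monotonicity holds in certain cases but not in general. Wang, Lam and Zhang \cite{WLZ} showed that the reduction principle fails for cooperative elliptic systems. To our knowledge, neither \eqref{law} nor a description of the possible functions $R_0(d_1,\dots,d_m)$ has been given before.

Our necessary conditions belong to the circle of convexity theorems of Kingman \cite{Kingman}, Cohen \cite{Cohen} and Kato \cite{Kato82}, which Altenberg \cite{Alt} transferred to a dispersal rate by rescaling. We prove them by a logarithmic substitution of the kind used by Donsker and Varadhan \cite{DV}. The converse rests on a construction. A thin corridor with lethal surroundings transmits a fraction of the individuals that is almost exactly proportional to $\E^{-a/d}$, where $a$ can be prescribed. We arrange such corridors along an Euler circuit of the network, so that the infection must pass through the compartments in a prescribed order. The resulting coefficients are smooth and positive, but they have high contrast.

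We use the following notation. The spectral radius and spectral bound of an operator are $r(\cdot)$ and $s(\cdot)$. For $d\in(0,\infty)^m$ we write $d\Delta=\diag(d_i\Delta)$ and
$$z=(z_1,\dots,z_m)=(1/d_1,\dots,1/d_m).$$
A function of $z$ is nonincreasing if it is so in each variable. Operators on $\Om$ carry Neumann boundary conditions.

Section 2 contains definitions and two lemmas. In Section 3 we characterize the attainable functions, and in Section 4 we treat concrete models. Two analytic lemmas used in the construction are proved in the Appendix.

\section{Some preliminaries}

Fix $d_{m+1},\dots,d_n$ and a disease-free steady state of \eqref{main}. The linearized equations for the infected compartments are
$$\partial_tu=d\Delta u-V(x)u+F(x)u,$$
where $F$ and $V$ are continuous $m\times m$ matrices on $\overline\Om$. We assume that $F$ is nonnegative, that $V_{ij}\le0$ for $i\ne j$, and that the removal rates $V_{ii}$ are positive. Every such pair comes from a model \eqref{main}: take one susceptible class $S$ with net recruitment $1-S$ and incidence $SF(x)u$. Let $B=d\Delta-V$. When $s(B)<0$, the basic reproduction number is \cite{WZ}
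$$R_0=R_0(d)=r(-FB^{-1}).$$

The \emph{network} of the model has vertices $1,\dots,m$. For $j\ne i$, it has a $V$-edge $j\to i$ if $V_{ij}\not\equiv0$, and an $F$-edge $j\to i$ if $F_{ij}\not\equiv0$. Let $E$ be the set of these edges, and put $g_e=1$ for an $F$-edge and $g_e=0$ for a $V$-edge. Let $L=\{i:F_{ii}\not\equiv0\}$ be the set of vertices with a \emph{loop}. Loops are not counted as edges.

An \emph{environment} for a given network is a choice of continuous functions $\gamma_i>0$, $\sigma_e\ge0$ and $\beta_i\ge0$, with $\sigma_e\not\equiv0$ for $e\in E$, and $\beta_i\not\equiv0$ exactly for $i\in L$. It determines $V_{ii}=\gamma_i$, $F_{ii}=\beta_i$, and $V_{ij}=-\sigma_e$ or $F_{ij}=\sigma_e$ according to the type of $e:j\to i$. It is \emph{smooth and positive} if $\gamma_i$, $\sigma_e$ and $\beta_i$ $(i\in L)$ are $C^\infty$ and strictly positive on $\overline\Om$.

A \emph{closed walk} is a sequence of edges $e_k:i_{k-1}\to i_k$, $1\le k\le P$, with $i_0=i_P$. It is a \emph{cycle} if $i_1,\dots,i_P$ are distinct. A \emph{circulation} is a vector $w\in[0,\infty)^E$ whose inflow and outflow agree at each vertex. We write
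$$\mu_i(w)=\sum_{e\text{ into }i}w_e=\sum_{e\text{ out of }i}w_e,\qquad g(w)=\sum_{e\in E}g_ew_e.$$
Each closed walk defines a circulation, which counts how often it uses each edge. Each circulation is a nonnegative combination of cycles. For a cycle $C$, we denote by $|C|$ its length and by $g(C)$ its number of $F$-edges.

The first of the following assumptions is made throughout, and the second only where stated.
\begin{enumerate}
\item[(H1)] $m\ge2$, the network is strongly connected, and $F\not\equiv0$.
\item[(H2)] (No relapse.) Every cycle contains an $F$-edge.
\end{enumerate}
Under (H2) the matrix $V$ is triangular after reordering, so $s(B)<0$ for all $d$.

Fix $\Om$ and the network. A continuous function $\rho>0$ on a compact set $K\subset(0,\infty)^m$ is called \emph{attainable on $K$} if for each $\ep>0$ there is an environment such that
$$s(B)<0\quad\text{and}\quad|R_0(d)-\rho(d)|<\ep\qquad\text{for all }d\in K.$$

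We first collect some standard facts. For $R>0$ let $\lambda(d,R)=s(B+F/R)$, and write
\begin{equation}\label{A}
A(z,R):=\diag(z)(-V+F/R)=-\diag(q_i)+W,
\end{equation}
where
$$q_i=z_i(\gamma_i-\beta_i/R),\qquad W_{ij}=\sum_{e:j\to i}z_iR^{-g_e}\sigma_e.$$

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(i)] If $\lambda(d,R)<0$ for some $R$, then $s(B)<0$. If $s(B)<0$, then $R_0>0$ and $\lambda(d,R)$ has the sign of $R_0-R$.
\item[(ii)] If $s(B)<0$ and $A=A(z,R_0)$, then the Neumann problems $\Delta\phi+A\phi=0$ and $\Delta\psi+A^T\psi=0$ have solutions in $W^{2,p}$, $p>N$, with all components positive on $\overline\Om$.
\item[(iii)] If each $-\Delta+q_i$ is positive definite, then $\lambda(d,R)$ has the sign of $r(T)-1$, where $T=\diag\big((-\Delta+q_i)^{-1}\big)W$ acts on $L^2(\Om)^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[Theorem 3.5]{Thieme}, if $B'$ is resolvent-positive on $C(\overline\Om)^m$ with $s(B')<0$, and $F'$ is bounded and positive, then $s(B'+F')$ has the sign of $r(-F'B'^{-1})-1$. Taking $(B',F')=(B,F/R)$ gives the sign relation in (i). Taking the diagonal and off-diagonal parts of $B+F/R$ gives (iii), since by elliptic regularity $T$ has the same nonzero spectrum in $L^2$ and in $C(\overline\Om)$.

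The comparison principle gives $s(B)\le\lambda(d,R)$. Next, follow a loop, or a cycle containing an $F$-edge, starting with that edge at its initial vertex $i$. By the strong maximum principle, some power of $-B^{-1}F$ maps the constant $i$-th unit vector to a function bounded below by a positive multiple of that vector. Hence $R_0>0$.

Finally, strong connectivity and the strong maximum principle make the compact semigroups generated by $B+F/R_0$ and its formal adjoint strongly positive. As $\lambda(d,R_0)=0$, the Krein--Rutman theorem gives positive null vectors $\phi$ and $\tilde\psi$ of these operators. Put $\psi_i=d_i\tilde\psi_i$.
\end{proof}

The next inequality takes the place of \eqref{ray}.

\begin{lemma}\label{ineq}
Let $A^0$ and $A$ be continuous matrices with off-diagonal entries $A^0_{ij}=\sum_{e:j\to i}A^0_e$ and $A_{ij}=\sum_{e:j\to i}\eta_eA^0_e$, where $A^0_e\ge0$ and $\eta_e>0$ are continuous on $\overline\Om$. Let $\phi^0,\psi,\phi$ be strictly positive Neumann solutions of
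$$\Delta\phi^0+A^0\phi^0=0,\qquad\Delta\psi+(A^0)^T\psi=0,\qquad\Delta\phi+A\phi=0.$$
For $e:j\to i$ put $J_e=A^0_e\phi^0_j\psi_i$. Then $w_e=\int_\Om J_e$ is a circulation, and
\begin{equation}\label{key}
\sum_i\int_\Om(A_{ii}-A^0_{ii})\phi^0_i\psi_i+\sum_e\int_\Om J_e\log\eta_e\le0.
\end{equation}
\end{lemma}

\begin{proof}
The first two equations give
\begin{equation}\label{flux}
\phi^0_i\Delta\psi_i-\psi_i\Delta\phi^0_i=\sum_{e\text{ into }i}J_e-\sum_{e\text{ out of }i}J_e,
\end{equation}
and integration shows that $w$ is a circulation.

Write $\phi_i=\phi^0_i\E^{h_i}$, so that $\partial_\nu h_i=0$. Divide the $i$-th equations for $\phi$ and $\phi^0$ by $\phi_i$ and $\phi_i^0$, subtract, and multiply by $\phi_i^0\psi_i$. This yields
\begin{multline*}
\phi^0_i\psi_i\Delta h_i+2\psi_i\nabla\phi^0_i\cdot\nabla h_i+\phi^0_i\psi_i\big(|\nabla h_i|^2+A_{ii}-A^0_{ii}\big)\\
+\sum_j\sum_{e:j\to i}J_e\big(\eta_e\E^{h_j-h_i}-1\big)=0.
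\end{multline*}
After integration by parts, the integral of the first two terms is $\int_\Om h_i(\phi^0_i\Delta\psi_i-\psi_i\Delta\phi^0_i)$. Summing over $i$ and using \eqref{flux}, we obtain
\begin{multline*}
\sum_i\int_\Om\phi^0_i\psi_i\big(|\nabla h_i|^2+A_{ii}-A^0_{ii}\big)\\
+\sum_{i,j}\sum_{e:j\to i}\int_\Om J_e\big(\eta_e\E^{h_j-h_i}-1-(h_j-h_i)\big)=0.
\end{multline*}
Since $\eta\E^t-1-t\ge\log\eta$ for all real $t$, \eqref{key} follows.
\end{proof}

\section{Dependence of $R_0$ on the diffusion rates}

An \emph{elementary function} of the network is a function
\begin{equation}\label{Phi}
\Phi(z,R)=c+\sum_{i=1}^m\mu_i(w)\log z_i-g(w)\log R-a\cdot z+\frac{b\cdot z}{R},
\end{equation}
where $c\in\mathbb R$, $w$ is a circulation, $a,b\in[0,\infty)^m$, $b_i=0$ for $i\notin L$, and $(g(w),b)\ne0$. It is strictly decreasing in $R$ and tends to $+\infty$ as $R\to0$. The associated \emph{elementary profile} is
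$$\rho_\Phi(d)=\sup\{R>0:\Phi(z,R)>0\}\in(0,\infty].$$
For $b=0$ this is simply $\rho_\Phi=\big(\E^{c-a\cdot z}\prod_iz_i^{\mu_i(w)}\big)^{1/g(w)}$. These profiles do not depend on $\Om$. Our main result is the following.

\begin{theorem}\label{char}
Assume (H1), and assume that $N\ge2$ or that $E$ is a single cycle. Let $K\subset(0,\infty)^m$ be compact. A continuous function $\rho:K\to(0,\infty)$ is attainable on $K$ if and only if it is the pointwise supremum on $K$ of a family of elementary profiles. The approximating environments can be taken smooth and positive.
\end{theorem}

We prove the two implications in Subsections 3.1 and 3.2, and make the condition explicit in Subsection 3.3.

\subsection{Constraints valid in every environment}

\begin{proposition}\label{support}
Let $N\ge1$, fix an environment, and let $D=\{d:s(B)<0\}$. For each $d^0\in D$ there is an elementary function $\Phi$ such that
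\begin{equation}\label{touch}
\Phi(z,R_0(d))\le0=\Phi(z^0,R_0(d^0))\qquad\text{for all }d\in D.
\end{equation}
That is, $\rho_\Phi\le R_0$ on $D$, with equality at $d^0$.
\end{proposition}

\begin{proof}
Put $R^0=R_0(d^0)$ and $R=R_0(d)$. By Lemma \ref{basic}(ii), Lemma \ref{ineq} applies to $A^0=A(z^0,R^0)$ and $A=A(z,R)$, with $\eta_e=(z_i/z_i^0)(R^0/R)^{g_e}$ for $e:j\to i$. The circulation $w$ and the numbers
$$a_i=\int_\Om\gamma_i\phi_i^0\psi_i,\qquad b_i=\int_\Om\beta_i\phi_i^0\psi_i$$
do not depend on $d$, and $(g(w),b)\ne0$ because $F\not\equiv0$. Inequality \eqref{key} reads $\Phi(z,R)\le\Phi(z^0,R^0)$. Choose $c$ so that the right side vanishes.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{char}]
If $\Phi$ is elementary and $t>0$, then so is $\Phi(z,R/t)$, and its profile is $t\rho_\Phi$. Let $\rho$ be attainable and $t\in(0,1)$. There is an environment with $t^2\rho\le tR_0\le\rho$ on $K$. By Proposition \ref{support}, $tR_0$ is a supremum of elementary profiles. Hence the supremum of all elementary profiles lying below $\rho$ on $K$ is at least $t^2\rho$. Let $t\to1$.
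\end{proof}

\subsection{Construction of environments}

Suppose that a continuous function $\rho>0$ is the supremum on $K$ of a family of profiles $\rho_\Phi$, and let $0<\ep<\min\rho$. Every member satisfies $\Phi(z,\rho(d)+\ep)<0$ on $K$, and the relatively open sets $\{d\in K:\Phi(z,\rho(d)-\ep)>0\}$ cover $K$. So there are finitely many members $\Phi_j$ with
\begin{equation}\label{gap}
\max_j\Phi_j(z,\rho(d)-\ep)>0>\max_j\Phi_j(z,\rho(d)+\ep)\qquad\text{for all }d\in K.
\end{equation}
We say that $\Phi$ is \emph{carried by a closed walk} if $w$ is the circulation of that walk and $a_i=b_i=0$ at the vertices that the walk does not visit.

\begin{proposition}\label{real}
Let $\rho$ be continuous on $K$ and $0<\ep<\min\rho$. Assume that \eqref{gap} holds, where each $\Phi_j$ is carried by a closed walk, which is a cycle if $N=1$. Then there is a smooth and positive environment with $s(B)<0$ and $|R_0-\rho|<\ep$ on $K$.
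\end{proposition}

\begin{proof}
Let $Z=\{(z,\rho(d)\pm\ep):d\in K\}$. This set is compact, so there is $\eta>0$ with $|\max_j\Phi_j|>\eta$ on $Z$. By Lemma \ref{basic}(i), it suffices to find an environment for which $\lambda$ has the sign of $\max_j\Phi_j$ on $Z$. Reserve for each $\Phi_j$ its own closed ball in $\Om$, these balls being disjoint.

\medskip\noindent{\bf Step 1.} We lay out the corridors for one function $\Phi=\Phi_j$. Let its walk be $e_k:i_{k-1}\to i_k$, with $k$ taken modulo $P$. The walk visits vertex $i$ exactly $\mu_i$ times. Put
$$\theta_k(z,R)=\frac{a_iz_i-b_iz_i/R}{\mu_i}\quad\text{with }i=i_k.$$
These numbers are bounded on $Z$, and $\sum_k\theta_k=a\cdot z-b\cdot z/R$.

We claim that inside the reserved ball there are distinct points $x_k$, open boxes $U_k$ containing $x_k$ and $x_{k+1}$, smooth functions $\omega_k\ge0$ on $\overline{U}_k$, and constants $C_k>0$, such that:
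\begin{enumerate}
\item[(a)] $\overline U_k\cap\overline U_{k'}=\emptyset$ whenever $k\ne k'$ and $i_k=i_{k'}$;
\item[(b)] for all $(z,R)\in Z$, the Dirichlet operator $-\Delta+\theta_k\omega_k$ on $U_k$ is positive definite, and its Green function $G_k$ satisfies
\begin{equation}\label{green}
\big|\log G_k(x,y)-\log C_k+\theta_k\big|<\eta/P
\end{equation}
at $(x,y)=(x_{k+1},x_k)$.
\end{enumerate}

If the walk is a cycle, (a) is void. In this case take the box $U$ of Lemma \ref{corr} with $P-1$ segments and $\kappa$ large. Put $U_k=U$ and $x_k=y_{k-1}$ for $1\le k\le P$. Use the weights $\omega_1,\dots,\omega_{P-1}$ of that lemma, and $\omega_P=\omega_1$. Since Green functions are symmetric, (b) holds.

Otherwise $N\ge2$ and $P\ge3$. Let $x_1,\dots,x_P$ be the vertices of a regular plane polygon with unit sides. Along each side $[x_k,x_{k+1}]$ place a congruent copy of the box of Lemma \ref{corr} with one segment. For $h$ small and then $\kappa$ large, (b) holds and boxes on nonadjacent sides have disjoint closures. Adjacent sides belong to different compartments, because $i_{k-1}\ne i_k$. This gives (a).

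In both cases we finally shrink the configuration into the reserved ball. A dilation by the factor $t$, with $\omega_k$ replaced by $t^{-2}\omega_k(\cdot/t)$, only multiplies $G_k$ by $t^{2-N}$. The claim is proved.

By continuity there are disjoint balls $Q_k\subset U_{k-1}\cap U_k$, centered at $x_k$, such that \eqref{green} holds on $Q_{k+1}\times Q_k$ for all $(z,R)\in Z$. Choose $0\le\zeta_k\in C_c^\infty(Q_k)$ with $\prod_k\big(C_k\int\zeta_k\big)=\E^c$.

\medskip\noindent{\bf Step 2.} We solve the problem in which each compartment is confined to its corridors. Let $O_i$ be the union of the boxes $U_k$ with $i_k=i$, and let $\tilde\sigma_e$ be the sum of the $\zeta_k$ with $e_k=e$, both taken over all the $\Phi_j$. On each such box $U_k$ put
$$\tilde\gamma_i=\frac{a_i}{\mu_i}\omega_k,\qquad\tilde\beta_i=\frac{b_i}{\mu_i}\omega_k.$$
By (a), these extend to smooth nonnegative functions on $\overline\Om$. We take $\tilde\beta_i\equiv0$ if $b_i=0$ for every $\Phi_j$. Form $q_i$ and $W$ from these coefficients as in \eqref{A}. Let $T_\infty$ be the operator of Lemma \ref{basic}(iii), with $(-\Delta+q_i)^{-1}$ replaced by the Dirichlet inverse on $O_i$, extended by zero.

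By (a), the restriction of $T_\infty$ to $\bigoplus_iL^2(O_i)$, which contains its range, is a direct sum over $j$ of cyclic block operators. The blocks belonging to $\Phi=\Phi_j$ are
$$T_k:L^2(U_{k-1})\to L^2(U_k),\qquad T_kf(x)=\int G_k(x,y)v_k(y)f(y)\,dy,$$
where $v_k=z_{i_k}R^{-g_{e_k}}\zeta_k$. The spectral radius of this summand is $r(T_*)^{1/P}$, where $T_*=T_P\cdots T_1$.

For $f\ge0$, \eqref{green} shows that $\int v_{k+1}T_kf$ equals $C_k\E^{-\theta_k}\big(\int v_{k+1}\big)\int v_kf$ up to a factor between $\E^{-\eta/P}$ and $\E^{\eta/P}$. Moreover $\prod_k\big(C_k\E^{-\theta_k}\int v_k\big)=\E^{\Phi(z,R)}$. Therefore
\begin{equation}\label{turn}
\E^{\Phi-\eta}\int v_1f\le\int v_1T_*f\le\E^{\Phi+\eta}\int v_1f\qquad\text{for all }f\ge0.
\end{equation}
Iterating the left inequality gives $r(T_*)\ge\E^{\Phi-\eta}$. By the Krein--Rutman theorem, $r(T_*)$ has an eigenfunction $f\ge0$, and $\int v_1f>0$ since otherwise $T_*f=0$. The right inequality then gives $r(T_*)\le\E^{\Phi+\eta}$. By the choice of $\eta$, the number $r(T_\infty)-1$ is nonzero and has the sign of $\max_j\Phi_j$ at each point of $Z$.

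\medskip\noindent{\bf Step 3.} We replace the Dirichlet conditions by large removal rates. Choose $0\le\chi_i\in C^\infty(\overline\Om)$ with zero set $\overline O_i$, and any positive sequence $\delta_l\to0$. The functions
\begin{equation}\label{env}
\gamma_i^l=\tilde\gamma_i+l\chi_i+1/l,\qquad\sigma_e^l=\tilde\sigma_e+\delta_l,\qquad\beta_i^l=\tilde\beta_i+\delta_l\quad(i\in L)
\end{equation}
form a smooth and positive environment for each $l\ge1$.

Suppose that for infinitely many $l$ the sign of $\lambda$ differs from that of $\max_j\Phi_j$ at some point $(z^l,R^l)\in Z$. Along a subsequence these points converge to some $(z,R)\in Z$. By Lemma \ref{wall}, the corresponding operators $-\Delta+q_i^l$ are positive definite for large $l$, and $r(T^l)\to r(T_\infty(z,R))$. This contradicts Step 2 and Lemma \ref{basic}(iii). Hence \eqref{env} has the required property for all large $l$.
\end{proof}

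\begin{proof}[Proof of sufficiency in Theorem \ref{char}]
Choose the $\Phi_j$ as in \eqref{gap}. These inequalities survive small changes of the circulations, and multiplication of any $\Phi_j$ by a positive constant.

If $E$ is a single cycle, every circulation is a multiple of that cycle. We make the multiple positive and divide $\Phi_j$ by it. Then $\Phi_j$ is carried by the cycle.

Now let $N\ge2$. By strong connectivity every edge lies on a cycle, so we can make each circulation positive on all edges. We can also make it rational, since the balance conditions are linear with integer coefficients. After multiplying $\Phi_j$ by an integer, all $w_e$ are positive integers. The multigraph with $w_e$ copies of each edge $e$ is connected and balanced, so it has an Euler circuit. This circuit visits every vertex and carries $\Phi_j$.

In both cases Proposition \ref{real} applies.
\end{proof}

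\subsection{Models without relapse}

Assume (H2). In this subsection a loop is regarded as a cycle with $|C|=g(C)=1$. Define
$$g_*=\min_Cg(C)\ge1,\qquad\mu_*=\max_C\frac{|C|}{g(C)}\ge1.$$
Thus $\mu_*$ is the largest number of infected stages per generation along a cycle.

\begin{theorem}\label{convex}
Assume (H1) and (H2), and let $N\ge1$.
\begin{enumerate}
\item[(i)] In every environment, $\log(d_1\cdots d_mR_0^{g_*})$ is convex and nonincreasing in $z$.
\item[(ii)] Suppose that some cycle $C$ through all vertices has $g(C)=g_*$. Then a function $\rho>0$ on $(0,\infty)^m$ is attainable on every compact set if and only if $\log(d_1\cdots d_m\rho^{g_*})$ is convex and nonincreasing in $z$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Fix $d^0$, take $\Phi$ from \eqref{touch}, and write $R=R_0(d)$, $R^0=R_0(d^0)$. With $t_i=b_iz_i^0/R^0$, the inequality $\log y\le y-1$ gives
$$b_i\Big(\frac{z_i}R-\frac{z_i^0}{R^0}\Big)\ge t_i\Big(\log\frac{z_i}{z_i^0}-\log\frac R{R^0}\Big).$$
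Decompose $w$ into cycles with weights $t_C\ge0$, and give the loop at $i$ the weight $t_i$. Summing over cycles and loops, put $\hat g=\sum_Ct_Cg(C)>0$ and $p_i=\hat g^{-1}\sum_{C\ni i}t_C$. Then \eqref{touch} implies
\begin{equation}\label{lin}
\log\frac R{R^0}\ge\sum_ip_i\log\frac{z_i}{z_i^0}-\frac{a\cdot(z-z^0)}{\hat g},\qquad p_i\le\frac1{g_*},\qquad\sum_ip_i\le\mu_*.
\end{equation}
Let $f(z)=g_*\log R_0-\sum_i\log z_i$. Using $\log y\le y-1$ once more, we get
$$f(z)-f(z^0)\ge-\sum_i\Big(\frac{1-g_*p_i}{z_i^0}+\frac{g_*a_i}{\hat g}\Big)(z_i-z_i^0).$$
So $f$ has at each point a supporting affine function with nonpositive slopes. It is therefore convex and nonincreasing.

(ii) The property in (i) passes to limits. Conversely, a convex nonincreasing function on $(0,\infty)^m$ is continuous and is a supremum of functions $c-a\cdot z$ with $a\ge0$. Hence $\rho$ is the supremum of the profiles of the corresponding functions
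$$\Phi=c+\sum_i\log z_i-g_*\log R-a\cdot z.$$
These are carried by the cycle $C$, and Proposition \ref{real} applies.
\end{proof}

Along a ray in the space of diffusion rates, no further condition on the network or the dimension is needed.

\begin{theorem}\label{common}
Assume (H1) and (H2), let $N\ge1$, and fix $\bar d\in(0,\infty)^m$. A function $\rho:(0,\infty)\to(0,\infty)$ is a locally uniform limit of functions $\tau\mapsto R_0(\tau\bar d)$ if and only if $\log(\tau^{\mu_*}\rho(\tau))$ is convex and nonincreasing in $1/\tau$.
\end{theorem}

\begin{proof}
Put $t=1/\tau$, so that $z_i=t/\bar d_i$. Then \eqref{lin} becomes
$$\log(R/R^0)\ge p\log(t/t^0)-a'(t-t^0)$$
with $p\le\mu_*$ and $a'\ge0$. Necessity follows as in the previous proof.

For the converse, choose a cycle $C$ with $|C|/g(C)=\mu_*$. We may take it not to be a loop, because every cycle has ratio at least one. Fix a vertex $i_0$ of $C$. The functions
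$$\Phi=c+\sum_{i\in C}\log z_i-g(C)\log R-a_{i_0}z_{i_0}$$
are carried by $C$. On the ray, their profiles are all the functions $t^{\mu_*}\E^{c'-a't}$ with $c'\in\mathbb R$ and $a'\ge0$. The given $\rho$ is a supremum of such functions, so Proposition \ref{real} applies.
\end{proof}

\begin{remark}\label{sample}
For differentiable $\rho$, the condition says that $\tau^2\rho'/\rho+\mu_*\tau$ is nonnegative and nondecreasing. It rules out sharp peaks. Indeed, for $h>1$, convexity gives in every environment
$$\max_{1\le\tau\le h}R_0(\tau\bar d)\le\Big(\max_{0\le\theta\le1}\frac{1-\theta+\theta h}{h^\theta}\Big)^{\mu_*}\max\{R_0(\bar d),R_0(h\bar d)\}.$$
The constant is optimal, since equality holds for the profile $t^{\mu_*}\E^{-a't}$ with equal values at the two ends. For $h=2$ the quantity in parentheses is $2/(\E\log2)\approx1.0615$.
\end{remark}

These constraints leave the position of the threshold $R_0=1$ entirely free, even if the two limiting values found in \cite{CS} are both small.

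\begin{corollary}\label{region}
Assume (H1) and (H2), and assume that $N\ge2$ or that some cycle passes through all vertices. Let $K_+,K_-\subset(0,\infty)^m$ be disjoint nonempty compact sets, and let $\ep_0>0$. There is a smooth and positive environment with $R_0>1$ on $K_+$, $R_0<1$ on $K_-$, and
$$\max_{x\in\overline\Om}r\big(V(x)^{-1}F(x)\big)<\ep_0,\qquad r\Big(\Big(\int_\Om V\Big)^{-1}\int_\Om F\Big)<\ep_0.$$
\end{corollary}

\begin{proof}
Let $w$ be the circulation of a closed walk through all vertices, chosen to be a cycle if $N=1$. For $d^0\in K_+$ put
$$\Phi_{d^0}(z,R)=\eta+\sum_i\mu_i(w)\Big(\log\frac{z_i}{z_i^0}-\frac{z_i}{z_i^0}+1\Big)-g(w)\log R.$$
The sum vanishes at $z=z^0$ and is negative elsewhere. For small $\eta>0$, all these profiles are less than $1$ on $K_-$, and each exceeds $1$ near its own $d^0$. So the maximum $\rho$ of finitely many of them exceeds $1$ on $K_+$. Apply Proposition \ref{real} to $\rho$ on $K_+\cup K_-$ with $\ep$ small.

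In \eqref{env} we have $\int_\Om\gamma_i^l\to\infty$, while the other coefficients stay bounded. This gives the second inequality for large $l$. Next, $\tilde\beta_i\equiv0$, and at each $x$ at most one $\tilde\sigma_e(x)$ is nonzero. Thus $V(x)^{-1}F(x)$ would be nilpotent for all $x$ if $\delta_l$ were zero. Taking $\delta_l$ small enough for each $l$ gives the first inequality.
\end{proof}

\begin{remark}\label{gauge}
Since $-\log z_i$ is convex and decreasing, Theorem \ref{convex}(i) implies \eqref{law}. In fact \eqref{law} holds under (H2) whenever $R_0>0$, without (H1). This is because $R_0$ is the maximum of the reproduction numbers of the strongly connected components, and a component with one vertex is covered by \eqref{ray}.

Under (H2) we may also require that the total transfer rate out of each compartment be less than its removal rate, that is, $\sum_{i\ne j}|V_{ij}|<V_{jj}$. Number the vertices so that $V$-edges increase the index, and conjugate $F$ and $V$ by $\diag(t,t^2,\dots,t^m)$. This leaves $R_0$ unchanged and multiplies $V_{ij}$ by $t^{i-j}$. Now take $t$ small.
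\end{remark}

\begin{remark}
Assumption (H2) cannot be dropped from \eqref{law}. If $N\ge2$ and the $V$-edges alone form a strongly connected graph on all vertices, then \emph{every} continuous $\rho>0$ is attainable on $K$. To see this, let $d^0\in K$ and $0<R^0<\rho(d^0)$, and take an elementary $\Phi^0$ with $\Phi^0(z^0,R^0)=0$. Let $w$ be a circulation on the $V$-edges with all $\mu_i(w)>0$. For large $t$, the elementary function
$$\Phi=\Phi^0+t\sum_i\mu_i(w)\Big(\log\frac{z_i}{z_i^0}-\frac{z_i}{z_i^0}+1\Big)$$
satisfies $\Phi(z,\rho(d))<0$ on $K$, while $\rho_\Phi(d^0)=R^0$. So Theorem \ref{char} applies.

Two cases are not settled here: networks with relapse under the additional restriction $\sum_{i\ne j}|V_{ij}|<V_{jj}$, and the analogue of Theorem \ref{char} for arbitrary networks when $N=1$.
\end{remark}

\section{Applications}

We now consider the three models whose diffusion limits were computed in \cite{CS}. Throughout, $N\ge1$, the coefficients are smooth positive functions on $\overline\Om$, and the boundary conditions are of Neumann type.

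\subsection{Vector-host models}

The Zika model of \cite{FMW}, for infected hosts $H$, infected vectors $Y$ and uninfected vectors $X$, can be written as
\begin{equation}\label{zika}
\begin{cases}
\partial_tH=d_1\Delta H-\gamma H+\sigma_1Y,\\
\partial_tY=d_2\Delta Y+\sigma_2XH-\alpha_2(X+Y)Y,\\
\partial_tX=d_3\Delta X-\sigma_2XH+\alpha_1(X+Y)-\alpha_2(X+Y)X.
\end{cases}
\end{equation}
At the disease-free state $(0,0,\hat X)$, the decomposition used in \cite{CS,MWW1} is
$$V=\begin{pmatrix}\gamma&-\sigma_1\\0&\alpha_2\hat X\end{pmatrix},\qquad F=\begin{pmatrix}0&0\\\sigma_2\hat X&0\end{pmatrix}.$$
The network is a single cycle with $g_*=1$ and $\mu_*=2$. If $\alpha_1=\alpha_2$, then $\hat X\equiv1$ for all $d_3$, so every smooth and positive environment occurs. Theorem \ref{convex} gives the following.

\begin{proposition}
Fix $d_3$. The positive locally uniform limits of the functions $R_0(d_1,d_2)$ of model \eqref{zika} are exactly the functions $\rho$ for which $\log(d_1d_2\rho)$ is convex and nonincreasing in $(1/d_1,1/d_2)$.
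\end{proposition}

For $d_3=d_2$, it is proved in \cite{MWW1} that the disease-free state is globally stable if $R_0\le1$, and that a unique endemic state is globally stable if $R_0>1$. By Corollary \ref{region}, a single environment can therefore produce these two outcomes on any two prescribed disjoint compact sets of pairs $(d_1,d_2)$.

Next we consider the diffusive version of the dengue model of \cite{FV}:
\begin{equation}\label{vh}
\begin{cases}
\partial_tI=d_1\Delta I+\sigma_1SY-(\alpha_1+\gamma)I,\\
\partial_tY=d_2\Delta Y+\sigma_2MI-\alpha_2Y,\\
\partial_tS=d_3\Delta S+\Lambda_1-\alpha_1S+\gamma I-\sigma_1SY,\\
\partial_tM=d_4\Delta M+\Lambda_2-\alpha_2M-\sigma_2MI.
\end{cases}
\end{equation}
Here $I,Y$ are the infected and $S,M$ the susceptible hosts and vectors. With $z_i=1/d_i$ for $1\le i\le4$, the disease-free densities are
$$\hat S=z_3(-\Delta+z_3\alpha_1)^{-1}\Lambda_1,\qquad\hat M=z_4(-\Delta+z_4\alpha_2)^{-1}\Lambda_2.$$
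As in \cite{CS}, $V=\diag(\alpha_1+\gamma,\alpha_2)$, $F_{12}=\sigma_1\hat S$ and $F_{21}=\sigma_2\hat M$. For this model we let the susceptible diffusion rates vary as well.

\begin{proposition}\label{dengue}
The positive locally uniform limits of the functions $R_0(d_1,d_2,d_3,d_4)$ of model \eqref{vh} are exactly the functions $\rho$ for which $\log(d_1d_2d_3d_4\rho^2)$ is convex and nonincreasing in $z\in(0,\infty)^4$.
\end{proposition}

\begin{proof}
{\bf Step 1.} We prove necessity. Differentiating the resolvent gives
$$(-\partial_{z_3})^k(\hat S/z_3)=k!\,\big[(-\Delta+z_3\alpha_1)^{-1}\alpha_1\big]^k(\hat S/z_3)\ge0.$$
So for each $x$ the function $\hat S/z_3$ is completely monotone in $z_3$, and hence log-convex and nonincreasing. Given $z^0$, there is thus a continuous $p(x)\ge0$ with
$$\log\frac{\hat S(x;z_3)}{\hat S(x;z_3^0)}\ge\log\frac{z_3}{z_3^0}-p(x)(z_3-z_3^0).$$
The same holds for $\hat M$ and $z_4$.

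Apply Lemma \ref{ineq} as in Proposition \ref{support}. The two factors $\eta_e$ now also contain the ratios of the values of $\hat S$ and of $\hat M$, respectively. Both edges have the same weight $w>0$, because the weights form a circulation. Dividing \eqref{key} by $w$, we obtain
$$\sum_{i=1}^4\log\frac{z_i}{z_i^0}-2\log\frac{R_0(d)}{R_0(d^0)}-a\cdot(z-z^0)\le0$$
for some $a\in[0,\infty)^4$ independent of $z$. This is the required supporting affine function.

\medskip\noindent{\bf Step 2.} We prove sufficiency. Given $\rho$, $K$ and $\ep$, inequality \eqref{gap} holds for finitely many functions $\Phi=c+\sum_{i=1}^4\log z_i-2\log R-a\cdot z$ with $a\ge0$. Define $Z$ and $\eta$ as in Proposition \ref{real}.

For each $\Phi$, place in its own ball a scaled copy $U$ of the box of Lemma \ref{corr} with three segments. Take bump functions $\zeta_k$ supported in small balls $Q_k$ around $y_k$, $0\le k\le3$. On $U$ put
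\begin{gather*}
\alpha_1=a_3\omega_1,\qquad\gamma=a_1\omega_2,\qquad\alpha_2=a_2\omega_2+a_4\omega_3,\\
\Lambda_1=\zeta_0,\qquad\sigma_1=\zeta_1,\qquad\sigma_2=\zeta_2,\qquad\Lambda_2=\zeta_3,
\end{gather*}
and first impose Dirichlet conditions on $\partial U$ in all four equations. By Lemma \ref{corr}, the following hold on $Z$, up to constant factors and arbitrarily small relative errors:
\begin{itemize}
\item $\hat S=z_3\E^{-a_3z_3}$ on $Q_1$, and $\hat M=z_4\E^{-a_4z_4}$ on $Q_2$;
\item on $Q_1\times Q_2$, the Green functions of $-\Delta+z_1(\alpha_1+\gamma)$ and $-\Delta+z_2\alpha_2$ equal $\E^{-a_1z_1}$ and $\E^{-a_2z_2}$.
\end{itemize}
Put $v_1=z_1\zeta_1\hat S/R$ and $v_2=z_2\zeta_2\hat M/R$. After multiplying $\zeta_1$ by a suitable constant, we obtain \eqref{turn}. Hence $r(T_\infty)-1$ has the sign of $\max_j\Phi_j$ on $Z$.

Extend the coefficients to smooth nonnegative functions on $\overline\Om$, and let $\chi\ge0$ be smooth with zero set the union of the closed boxes. Add $l\chi+1/l$ to $\alpha_1$ and $\alpha_2$, and $1/l$ to the other coefficients. Consider any convergent sequence in $Z$. Along it, $\hat S^l$ and $\hat M^l$ are uniformly bounded, by comparison with the operators $-\Delta+z_i\chi$. By Lemma \ref{wall} they converge in $L^2$ to their Dirichlet counterparts. So the matrices $W^l$ satisfy the hypotheses of that lemma, and Step 3 of Proposition \ref{real} applies unchanged.
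\end{proof}

\subsection{A staged progression model}

For $m\ge2$, the diffusive version of the model of \cite{HLS} is
\begin{equation}\label{sp}
\begin{cases}
\partial_tI_1=d_1\Delta I_1+\mathcal I-(\sigma_1+\alpha_1)I_1,\\
\partial_tI_i=d_i\Delta I_i+\sigma_{i-1}I_{i-1}-(\sigma_i+\alpha_i)I_i,&2\le i\le m,\\
\partial_tS=d_{m+1}\Delta S+\Lambda-\alpha_0S-\mathcal I,
\end{cases}
\end{equation}
with incidence $\mathcal I=S\big(S+\sum_kI_k\big)^{-p}\sum_k\beta_kI_k$ and a fixed $p\in[0,1]$. Here $\beta_k$ is the transmission rate of stage $k$.

\begin{proposition}\label{stage}
Fix $d_{m+1}$. The positive locally uniform limits of the functions $R_0(d_1,\dots,d_m)$ of model \eqref{sp} are exactly the functions satisfying \eqref{law}.
\end{proposition}

\begin{proof}
The network has $V$-edges $i\to i+1$, $F$-edges $k\to1$ for $k\ge2$, and a loop at $1$. Its cycles are $1\to\cdots\to k\to1$, each with $g(C)=1$. So $g_*=1$, and the cycle with $k=m$ passes through all vertices.

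If $\Lambda=\alpha_0$, the disease-free density is $S\equiv1$. Every smooth and positive environment with $|V_{i+1,i}|<V_{ii}$ then comes from \eqref{sp}. By Remark \ref{gauge} this restriction does not change the set of functions $R_0$, and Theorem \ref{convex} gives the result.
\end{proof}

\section{Appendix}

We prove the two lemmas used in the construction. The first provides a corridor with $P$ segments.

\begin{lemma}\label{corr}
Fix $N\ge1$, $P\ge1$, $h>0$ and $\Theta>0$. For each large $\kappa$ there are an open box $U\subset\mathbb R^N$, distinct points $y_0,\dots,y_P\in U$, smooth functions $\omega_1,\dots,\omega_P\ge0$ on $\overline U$, and constants $C_{kk'}>0$ with the following properties.

For $\theta\in[-\Theta,\Theta]^P$, the Dirichlet operator $-\Delta+\sum_k\theta_k\omega_k$ is positive definite. For $k<k'$, its Green function $G_\theta(x,x')$ is jointly continuous in $(\theta,x,x')$ when $(x,x')$ is near $(y_k,y_{k'})$, and
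$$G_\theta(y_k,y_{k'})=C_{kk'}\exp(-\theta_{k+1}-\dots-\theta_{k'})\,(1+o(1))$$
as $\kappa\to\infty$, uniformly in $\theta$.

If $N\ge2$, then $y_k=(k,0,\dots,0)$ and $U=(-h,P+h)\times D_\kappa$, where $D_\kappa$ is a cube centered at $0$ with side $O(1/\kappa)$.
\end{lemma}

\begin{proof}
Fix $0\le\xi_k\in C_c^\infty(k-1,k)$ with integral one, and put $\xi=\sum_k\theta_k\xi_k$. Then $|\xi|\le M$ for some $M$ independent of $\theta$. For $\kappa>2M$, the Dirichlet operator
\begin{equation}\label{ode}
-\partial_y^2+\kappa^2+2\kappa\xi(y)\qquad\text{on }(-h,P+h)
\end{equation}
is positive definite. Let $\Gamma$ be its Green function. Let $u_-$ and $u_+$ be positive solutions of the homogeneous equation that vanish at the left and right end, respectively.

The function $v=u_-'/u_--\kappa$ satisfies
$$v'=2\kappa(\xi-v)-v^2,\qquad v(0)=\kappa(\coth\kappa h-1)=o(1).$$
If $2\kappa>(M+1)^2$, the interval $[-M-1,M+1]$ is forward invariant. So $v=O(1)$ on $[0,P]$, and integrating the equation gives $\int_k^{k'}v=\int_k^{k'}\xi+O(1/\kappa)$. In the same way, $-u_+'/u_+=\kappa+O(1)$ on $[0,P]$. Consequently
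\begin{equation}\label{Gam}
\begin{split}
\Gamma(k,k')&=\frac{u_-(k)/u_-(k')}{(u_-'/u_--u_+'/u_+)(k')}\\
&=\frac{\E^{-\kappa(k'-k)}}{2\kappa}\exp(-\theta_{k+1}-\dots-\theta_{k'})\big(1+O(1/\kappa)\big).
\end{split}
\end{equation}

\noindent{\bf Case 1.} $N=1$. Put $x=\E^{2\kappa y}$, and let $U$ be the image of $(-h,P+h)$. Set $y_k=\E^{2\kappa k}$ and $\omega_k(x)=\xi_k(y)/(2\kappa x^2)$. For $\phi(x)=\sqrt x\,u(y)$ we have
$$-\phi_{xx}+\sum_k\theta_k\omega_k\phi=\frac{1}{4\kappa^2x^{3/2}}\big(-u_{yy}+\kappa^2u+2\kappa\xi u\big).$$
Hence the operator is positive definite and $G_\theta(x,x')=2\kappa\sqrt{xx'}\,\Gamma(y,y')$. The assertions follow from \eqref{Gam}.

\medskip\noindent{\bf Case 2.} $N\ge2$. Let $D_\kappa$ have side $\pi\sqrt{N-1}/\kappa$, and put $\omega_k(x)=2\kappa\xi_k(x_1)$. The Dirichlet eigenvalues of $D_\kappa$ are $\kappa_j^2=\kappa^2|j|^2/(N-1)$ for $j\in\{1,2,\dots\}^{N-1}$. The lowest one, for $j=\mathbf 1=(1,\dots,1)$, is $\kappa^2$, which gives positive definiteness. The normalized product eigenfunctions satisfy $|\varphi_j|\le\varphi_{\mathbf 1}(0)$. Writing $x=(x_1,\hat x)$, we have
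$$G_\theta(x,x')=\sum_j\varphi_j(\hat x)\varphi_j(\hat x')\Gamma_j(x_1,x_1'),$$
where $\Gamma_j$ is the Green function of \eqref{ode} with the term $\kappa^2$ replaced by $\kappa_j^2$. By the maximum principle,
$$0\le\Gamma_j(y,y')\le\frac{\E^{-\tilde\kappa_j|y-y'|}}{2\tilde\kappa_j},\qquad\tilde\kappa_j=(\kappa_j^2-2\kappa M)^{1/2}.$$
So the series converges uniformly for $|x_1-x_1'|\ge1/2$, which proves the continuity.

For $j\ne\mathbf 1$ we have $|j|^2\ge N+2$. Hence $\tilde\kappa_j\ge\kappa+c_N\kappa|j|$ for large $\kappa$, with some $c_N>0$. At $(y_k,y_{k'})$, the ratio of the sum over $j\ne\mathbf 1$ to the first term is therefore $O\big(\sum_j\E^{-c_N\kappa|j|}\big)=o(1)$. The assertion again follows from \eqref{Gam}.
\end{proof}

The second lemma is a version of the familiar fact that a large potential acts as a Dirichlet condition.

\begin{lemma}\label{wall}
For $1\le i\le m$, let $O_i$ be a finite, possibly empty, union of open boxes whose closures are disjoint and contained in $\Om$. Let $q_i^l\in C(\overline\Om)$ be uniformly bounded below, with $q_i^l\to q_i$ uniformly on $O_i$ and $q_i^l\to\infty$ a.e.\ outside $O_i$. Assume that the Dirichlet operator $-\Delta+q_i$ on $O_i$ is positive definite, and let $G_i$ be its inverse, extended by zero to $L^2(\Om)$.

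Then the Neumann operator $-\Delta+q_i^l$ is positive definite for large $l$, and its inverse $G_i^l$ converges to $G_i$ in operator norm. If moreover the matrices $W^l(x)$ are uniformly bounded and converge to $W$ in $L^1(\Om)$, then
$$r\big(\diag(G_i^l)W^l\big)\to r\big(\diag(G_i)W\big).$$
\end{lemma}

\begin{proof}
We omit the index $i$. Suppose that $\|u_l\|_2$ and the energies $\int_\Om(|\nabla u_l|^2+q^lu_l^2)$ are bounded. Then a subsequence converges weakly in $H^1$, strongly in $L^2$ and a.e.\ to some $u$. By Fatou's lemma $u=0$ a.e.\ outside $O$, so $u\in H_0^1(O)$. Moreover
$$\liminf_l\int_\Om(|\nabla u_l|^2+q^lu_l^2)\ge\int_O(|\nabla u|^2+qu^2).$$
Apply this to the normalized principal eigenfunctions. It shows that the lower limit of the lowest Neumann eigenvalues is at least the lowest Dirichlet eigenvalue, read as $+\infty$ if $O=\emptyset$. Hence $G^l$ exists and is uniformly bounded for large $l$.

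If $f_l\rightharpoonup f$ in $L^2$, then $u_l=G^lf_l$ has bounded norm and energy. Testing with functions in $H_0^1(O)$ identifies each limit point as $Gf$, so $G^lf_l\to Gf$ in $L^2$. Since $G$ is compact, also $Gf_l\to Gf$. Bounded sequences have weakly convergent subsequences, and therefore $\|G^l-G\|\to0$.

Finally, $f_l\rightharpoonup f$ implies $W^lf_l\rightharpoonup Wf$. The same argument then gives $\diag(G_i^l)W^l\to\diag(G_i)W$ in norm. The spectral radius is continuous at a compact operator, by the upper semicontinuity of the spectrum and the continuity of isolated eigenvalues \cite[Chapter IV, \S3]{Kato}.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{Allen} L. J. S. Allen, B. M. Bolker, Y. Lou and A. L. Nevai, Asymptotic profiles of the steady states for an SIS epidemic reaction-diffusion model, \emph{Discrete Contin. Dyn. Syst.} 21 (2008), 1--20.
\bibitem{Alt} L. Altenberg, Resolvent positive linear operators exhibit the reduction phenomenon, \emph{Proc. Natl. Acad. Sci. USA} 109 (2012), 3705--3710.
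\bibitem{CS} S. Chen and J. Shi, Asymptotic profiles of basic reproduction number for epidemic spreading in heterogeneous environment, \emph{SIAM J. Appl. Math.} 80 (2020), 1247--1271; arXiv:1909.10107.
\bibitem{CSSW} S. Chen, J. Shi, Z. Shuai and Y. Wu, Spectral monotonicity of perturbed quasi-positive matrices with applications in population dynamics, arXiv:1911.02232.
\bibitem{Cohen} J. E. Cohen, Convexity of the dominant eigenvalue of an essentially nonnegative matrix, \emph{Proc. Amer. Math. Soc.} 81 (1981), 657--658.
\bibitem{DHM} O. Diekmann, J. A. P. Heesterbeek and J. A. J. Metz, On the definition and the computation of the basic reproduction ratio $R_0$ in models for infectious diseases in heterogeneous populations, \emph{J. Math. Biol.} 28 (1990), 365--382.
\bibitem{DV} M. D. Donsker and S. R. S. Varadhan, On a variational formula for the principal eigenvalue for operators with maximum principle, \emph{Proc. Natl. Acad. Sci. USA} 72 (1975), 780--783.
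\bibitem{FV} Z. Feng and J. X. Velasco-Hern\'andez, Competitive exclusion in a vector-host model for the dengue fever, \emph{J. Math. Biol.} 35 (1997), 523--544.
\bibitem{FMW} W. E. Fitzgibbon, J. J. Morgan and G. F. Webb, An outbreak vector-host epidemic model with spatial structure: the 2015--2016 Zika outbreak in Rio De Janeiro, \emph{Theor. Biol. Med. Model.} 14 (2017), 7.
\bibitem{GD} D. Gao and C.-P. Dong, Fast diffusion inhibits disease outbreaks, \emph{Proc. Amer. Math. Soc.} 148 (2020), 1709--1722.
\bibitem{HLS} J. M. Hyman, J. Li and E. A. Stanley, The differential infectivity and staged progression models for the transmission of HIV, \emph{Math. Biosci.} 155 (1999), 77--109.
\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.
\bibitem{Kato82} T. Kato, Superconvexity of the spectral radius, and convexity of the spectral bound and the type, \emph{Math. Z.} 180 (1982), 265--273.
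\bibitem{Kingman} J. F. C. Kingman, A convexity property of positive matrices, \emph{Quart. J. Math.} 12 (1961), 283--284.
\bibitem{LL} K.-Y. Lam and Y. Lou, Asymptotic behavior of the principal eigenvalue for cooperative elliptic systems and applications, \emph{J. Dynam. Differential Equations} 28 (2016), 29--48.
\bibitem{MWW1} P. Magal, G. F. Webb and Y. Wu, On a vector-host epidemic model with spatial structure, \emph{Nonlinearity} 31 (2018), 5589--5614.
\bibitem{MWW2} P. Magal, G. F. Webb and Y. Wu, On the basic reproduction number of reaction-diffusion epidemic models, \emph{SIAM J. Appl. Math.} 79 (2019), 284--304.
\bibitem{SLX} P. Song, Y. Lou and Y. Xiao, A spatial SEIRS reaction-diffusion model in heterogeneous environment, \emph{J. Differential Equations} 267 (2019), 5084--5114.
\bibitem{Thieme} H. R. Thieme, Spectral bound and reproduction number for infinite-dimensional population structure and time heterogeneity, \emph{SIAM J. Appl. Math.} 70 (2009), 188--211.
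\bibitem{DW} P. van den Driessche and J. Watmough, Reproduction numbers and sub-threshold endemic equilibria for compartmental models of disease transmission, \emph{Math. Biosci.} 180 (2002), 29--48.
\bibitem{WLZ} L. Wang, K.-Y. Lam and B. Zhang, On the principal eigenvalue of cooperative elliptic systems with applications to a population model with two reversible states, author manuscript, 2024.
\bibitem{WZ} W. Wang and X.-Q. Zhao, Basic reproduction numbers for reaction-diffusion epidemic models, \emph{SIAM J. Appl. Dyn. Syst.} 11 (2012), 1652--1673.
\bibitem{ZZ} L. Zhang and X.-Q. Zhao, Asymptotic behavior of the basic reproduction ratio for periodic reaction-diffusion systems, \emph{SIAM J. Math. Anal.} 53 (2021), 6873--6909.
\bibitem{ZWW} H. Zhao, K. Wang and H. Wang, Basic reproduction ratio of a mosquito-borne disease in heterogeneous environment, \emph{J. Math. Biol.} 86 (2023), 32.
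\end{thebibliography}

\end{document}
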